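\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\FP{\mathbb{FP}}
\def\P{\mathcal P}
\def\R{\mathbb R}
\def\theta{\vartheta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Optimal measures for powers of the angle between lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fejes T\'oth conjectured in 1959 that the mean angle between lines is largest when the lines are divided evenly among the axes of an orthonormal basis. We prove the corresponding statement for the $\alpha$-th power of the angle, over all probability measures, for every $\alpha\ge 5/4$ and in every dimension $d$, over the real numbers, the complex numbers and the quaternions. Previously no explicit exponent below $2$ was known to work for any $d\ge3$. For $N$ lines, the same range of exponents works if $d$ divides $N$ or $N\ge100d$, and the range $\alpha\ge7/4$ works for all $N$ and $d$. The original conjecture, $\alpha=1$, is not resolved here. For it we improve the general upper bound from $\frac\pi2-\frac{1.38}{d}$ to $\frac\pi2-\frac{9\pi}{20d}$. The proofs use linear programming with an auxiliary function that is allowed to cross the potential.
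\end{abstract}

\maketitle

\section{Introduction}

Repelling particles do not always spread out. For many interactions the optimal distribution of mass is concentrated on a small symmetric set, and additional particles only add weight to positions that are already occupied. One of the oldest conjectures of this type concerns angles between lines.

Let $\F=\R$, $\C$ or $\mathbb H$ and $d\ge2$. We represent lines in $\F^d$, that is, points of $\FP^{d-1}$, by unit vectors. The angle between two lines is
\[
\theta(x,y)=\arccos|\langle x,y\rangle|\in[0,\pi/2].
\]
For a configuration $\mathcal C=(x_1,\dots,x_N)$, with repetitions allowed, and for a Borel probability measure $\mu\in\P(\FP^{d-1})$, define the energies
\[
E_\alpha(\mathcal C)=\sum_{i,j=1}^N\theta(x_i,x_j)^\alpha,\qquad
I_\alpha(\mu)=\iint\theta(x,y)^\alpha\,d\mu(x)\,d\mu(y).
\]
A \emph{repeated orthonormal basis} is a configuration lying on $d$ mutually orthogonal lines, whose multiplicities differ by at most one. We write $\mu_{\rm ONB}$ for the uniform measure on $d$ mutually orthogonal lines.

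\begin{conjecture}[Fejes T\'oth \cite{FT}]\label{conj}
For $\F=\R$, a repeated orthonormal basis maximizes $E_1$ for every $N$, and $\mu_{\rm ONB}$ maximizes $I_1$.
\end{conjecture}

Fejes T\'oth posed the problem for $d=3$ and solved it for $N\le6$. The case $d=2$ is known \cite{FVZ,BM}, while the statement for measures is open for every $d\ge3$. The conjectured maximum of $I_1$ is $\frac\pi2-\frac{\pi}{2d}$, and Bilyk and Matzke \cite{BM} proved the upper bound $\frac\pi2-\frac{69}{50d}$.

Lim and McCann \cite{LM1,LM2} approached the conjecture through the exponent $\alpha$. If $\mu_{\rm ONB}$ is optimal for one exponent, it is optimal for all larger ones. There is thus a threshold $\alpha_d\ge1$, and Conjecture \ref{conj} for measures says that $\alpha_d=1$. An appendix to \cite{LM2} by Bilyk, Glazyrin, Matzke, Park and Vlasiuk shows that $\alpha_d\le2$, and this bound was extended to the other projective spaces in \cite{BMN}. By a compactness argument, Lim and McCann obtained $\alpha_d<2$ for $\F=\R$. That argument gives no explicit exponent and does not exclude $\alpha_d\to2$. When $d$ does not divide $N$, they showed that the threshold for $E_\alpha$ is finite, with no explicit or uniform bound.

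Our main result gives explicit exponents that depend neither on the dimension nor on the number of lines.

\begin{theorem}\label{t:main}
Let $\F=\R$, $\C$ or $\mathbb H$, and $d\ge2$.
\begin{enumerate}[(i)]
\item If $\alpha\ge5/4$, then $\mu_{\rm ONB}$ maximizes $I_\alpha$ over $\P(\FP^{d-1})$.
\item If $\alpha\ge5/4$, and $d$ divides $N$ or $N\ge100d$, then a repeated orthonormal basis maximizes $E_\alpha$ among configurations of $N$ lines.
\item If $\alpha\ge7/4$, then a repeated orthonormal basis maximizes $E_\alpha$ for every $N$.
\end{enumerate}
In each part, if the inequality for $\alpha$ is strict, there are no other maximizers.
\end{theorem}

In particular, $1\le\alpha_d\le5/4$ for all $d$. We do not reach $\alpha=1$, so Conjecture \ref{conj} remains open. The same argument does, however, improve the bound of \cite{BM}.

\begin{theorem}\label{t:one}
For every configuration $\mathcal C$ of $N$ lines in $\F^d$ and every $\mu\in\P(\FP^{d-1})$, both $E_1(\mathcal C)/N^2$ and $I_1(\mu)$ are at most
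$\frac\pi2-\frac{9\pi}{20d}$.
\end{theorem}

Here $9\pi/20=1.413\ldots$, compared with $69/50=1.38$ and the conjectured $\pi/2$. For $\F=\R$ and $d=3$, the bound $1.08326$ of Gorbachev and Lepetkov \cite{GL} remains stronger.

We start from the linear programming method for measures of Bilyk, Glazyrin, Matzke, Park and Vlasiuk \cite{BGMPV}. There one interpolates the potential at the distances of a tight design, and checks that the interpolant is positive definite and stays below the potential. An orthonormal basis is a tight projective $1$-design, and its interpolant is $\cos^2\theta$. For $\alpha<2$ this function crosses the potential, and for $d\ge3$ no other positive definite function can take its place, see Section \ref{s:lp}. We keep the interpolant and show that, on an optimal configuration, the interpolation error is nonnegative \emph{on average}. The error is negative only for pairs of nearby lines. Optimality forces each such pair to have many lines close to the direction in which its two members differ. These lines are almost orthogonal to the pair, but cannot be exactly orthogonal to both members, so they contribute a positive error.

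The competition between nearby pairs and almost orthogonal pairs also underlies the local stability theorem in \cite{LM2}, which holds in a small neighborhood of the basis. The step of replacing a single line is analogous to Zykov's symmetrization of graphs \cite{Z}. Inequalities for triples of points were applied to energy problems by Cohn and Woo \cite{CW}, in the form of semidefinite programs. Our inequality for triples is elementary.

Section \ref{s:prelim} collects properties of the potentials and of the auxiliary functions. Section \ref{s:avg} contains the averaged linear programming bound, and Section \ref{s:opt} derives Theorems \ref{t:main} and \ref{t:one} from it. Section \ref{s:rem} discusses the limits of the method. The required inequalities in one variable are proved in the Appendix.

\section{Geometry and functions on projective spaces}\label{s:prelim}

\subsection{Potentials}
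The angle $\theta$ is a metric on $\FP^{d-1}$. For a configuration $\mathcal C$ we abbreviate $\theta_{ij}=\theta(x_i,x_j)$. Put
\[
f_\alpha(\theta)=1-\Big(\frac{2\theta}{\pi}\Big)^\alpha,\qquad 0\le\theta\le\frac\pi2 .
\]
Maximizing $E_\alpha$ is the same as minimizing $\sum_{i,j}f_\alpha(\theta_{ij})$. With $k=\lfloor N/d\rfloor$, the value of this sum on a repeated orthonormal basis is
\begin{equation}\label{e:T}
T(N,d)=(2k+1)N-k(k+1)d .
\end{equation}
It equals $N^2/d$ when $d$ divides $N$. We shall also use
\[
c_\alpha=\max\Big\{1,\frac{2\alpha}\pi\Big\},\qquad
D_\alpha(\theta)=f_\alpha(\theta)-f_\alpha\Big(\frac\pi2-\theta\Big)=-D_\alpha\Big(\frac\pi2-\theta\Big).
\]

\begin{lemma}\label{l:f}
Let $1\le\alpha\le2$. Then
\begin{enumerate}[(i)]
\item $f_\alpha(\theta)\le c_\alpha\cos\theta$ for $0\le\theta\le\pi/2$;
\item $1-4\theta/\pi\le D_\alpha(\theta)\le\min\{1,\pi-4\theta\}$ for $0\le\theta\le\pi/4$.
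\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\alpha\le\pi/2$. Since $\theta\cot(\theta/2)\ge\pi/2$ on $(0,\pi/2]$, the function $(1-\cos\theta)/\theta^\alpha$ is nondecreasing there. Comparison with its value at $\pi/2$ gives $f_\alpha\le\cos\theta$. For $\alpha>\pi/2$, the inequality $1-y^q\le q(1-y)$ with $q=2\alpha/\pi$ gives $f_\alpha\le c_\alpha f_{\pi/2}$.

(ii) With $u=2\theta/\pi\in[0,\frac12]$ we have $D_\alpha=(1-u)^\alpha-u^\alpha$. This function is concave and takes the values $1$ and $0$ at the endpoints, which gives the lower bound. It is at most $1$, and by the mean value theorem it is at most $\alpha(1-2u)\le\pi-4\theta$.
\end{proof}

\subsection{Auxiliary functions}
Each function in the next lemma agrees with $f_\alpha$ at the two angles $0$ and $\pi/2$ that occur in a repeated orthonormal basis. Part (i) is the classical bound of Sidelnikov and Welch \cite{S,W}. The other two parts take into account that multiplicities are integers. Their proof is close in spirit to the row-by-row estimates of Glazyrin and Park \cite{GP}, which build on \cite{BC}.

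\begin{lemma}\label{l:aux}
For any $N$ lines in $\F^d$, let $s_{ij}=\cos^2\theta_{ij}$ and $k=\lfloor N/d\rfloor$. Then
\begin{enumerate}[(i)]
\item $\sum_{i,j}s_{ij}\ge N^2/d$;
\item $\sum_{i,j}\big(s_{ij}+\frac1k s_{ij}(1-s_{ij})\big)\ge T(N,d)$, provided $k\ge1$;
\item $\sum_{i,j}\frac{2s_{ij}}{1+s_{ij}}\ge T(N,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i=\sum_j s_{ij}$. Let $e_1,\dots,e_n$, $n\le d$, be orthonormal eigenvectors of $\sum_jx_jx_j^*$ which form a basis of the span of the $x_j$. The corresponding eigenvalues are $\lambda_a=\sum_j|\langle x_j,e_a\rangle|^2>0$. We have $r_i=\sum_a\lambda_a|\langle x_i,e_a\rangle|^2$ and $\sum_a|\langle x_i,e_a\rangle|^2=1$. Jensen's inequality therefore yields
\begin{equation}\label{e:rank}
\sum_i\frac1{r_i}\le\sum_i\sum_a\frac{|\langle x_i,e_a\rangle|^2}{\lambda_a}=n\le d .
\end{equation}
Part (i) follows by the Cauchy--Schwarz inequality. Next, by \eqref{e:T} and \eqref{e:rank},
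\begin{equation}\label{e:rows}
T(N,d)\le\sum_i\Big(2k+1-\frac{k(k+1)}{r_i}\Big)=\sum_i\Big(r_i+\frac{(r_i-k)(k+1-r_i)}{r_i}\Big).
\end{equation}
Fix $i$, and let $X$ be a sum of independent Bernoulli variables with means $s_{i1},\dots,s_{iN}$. As $X$ is an integer, $(X-k)(X-k-1)\ge0$. Taking expectations gives
\begin{equation}\label{e:var}
(r_i-k)(k+1-r_i)\le\sum_{j\ne i}s_{ij}(1-s_{ij}).
\end{equation}
If $r_i\le k$, the last fraction in \eqref{e:rows} is nonpositive. Otherwise $1/r_i\le1/k$, and \eqref{e:var} applies. This proves (ii). For (iii), combine \eqref{e:rows} and \eqref{e:var} with the bound $r_i\ge1+s_{ij}$ for $j\ne i$ and the identity $s+\frac{s(1-s)}{1+s}=\frac{2s}{1+s}$.
\end{proof}

\section{Linear programming with errors of both signs}\label{s:avg}

\subsection{Linear programming}\label{s:lp}
By \cite[Lemma 3.1]{BGMPV}, if a continuous positive definite function $h$ lies below $f_\alpha$, then its constant Jacobi coefficient is a lower bound for the $f_\alpha$-energy of every probability measure. The choice $h=\cos^2\theta$ proves that $\mu_{\rm ONB}$ is optimal for $\alpha\ge2$.

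For $d\ge3$ this is as far as that lemma goes. Indeed, if the bound is attained by $\mu_{\rm ONB}$, then $h=f_\alpha$ at $0$ and $\pi/2$, and every nonconstant Jacobi polynomial $C_n$ that occurs in $h$ has zero energy on the basis. With the normalization $C_n(1)=1$, this energy is $(1+(d-1)C_n(-1))/d$, and $|C_n(-1)|<1/(d-1)$ for $n\ge2$. Hence $h=\cos^2\theta$. For $\alpha<2$ this function exceeds $f_\alpha$ at small positive angles.

We therefore replace the requirement $f_\alpha-h\ge0$ with a weaker condition on the error $\psi=f_\alpha-h$. It allows $\psi$ to be negative at small angles, provided that $\psi$ is sufficiently positive near $\pi/2$.

\begin{definition}\label{d:adm}
Let $1\le\alpha\le2$ and $m>0$. A function $\psi:[0,\pi/2]\to\R$ is \textbf{$\alpha$-admissible with slope $m$} if
\begin{enumerate}
\item[(A1)] $\psi(\theta)\ge0$ for $0.58\le\theta\le\pi/2$;
\item[(A2)] $\psi(\frac\pi2-\tau)\ge m\min\{\tau,\frac14,0.83-\tau\}$ for $0\le\tau\le0.83$;
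\item[(A3)] $2c_\alpha\psi(\delta)+m\min\{\sin\delta,\frac14\}\,D_\alpha(\delta)\ge0$ for $0\le\delta\le0.58$.
\end{enumerate}
\end{definition}

The proofs below use the numerical constants only through the relations $0.83=0.58+\frac14$ and $\frac14<0.58<\frac\pi4<0.83$.

\begin{theorem}\label{t:avg}
Let $\psi$ be $\alpha$-admissible, and let $\mathcal C$ maximize $E_\alpha$ among configurations of $N$ lines in $\F^d$. Then
\[
\sum_{i\ne j}\psi(\theta_{ij})\ge0 .
\]
\end{theorem}

For the rest of this section we drop the subscript $\alpha$ from $f$, $c$ and $D$. We write $\psi^\pm=\max\{\pm\psi,0\}$ and
\[
a(\delta)=m\min\{\sin\delta,\tfrac14\}.
\]

\subsection{An inequality for three lines}
Suppose that $\delta=\theta(x,y)>0$. After multiplying $y$ by a unit scalar, we can write
\begin{equation}\label{e:v}
y=\cos\delta\;x+\sin\delta\;v,\qquad \|v\|=1,\quad\langle v,x\rangle=0 .
\end{equation}
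For any third line $z$, let
\[
\Delta(z)=f(\theta(v,z))-f(\theta(x,z)).
\]
This is the change in the interaction with $z$ when $x$ is replaced by $v$. By Bessel's inequality, $|\langle v,z\rangle|\le\sin\theta(x,z)$, that is, $\theta(v,z)\ge\frac\pi2-\theta(x,z)$. Since $f$ is decreasing,
\begin{equation}\label{e:near}
\Delta(z)\le-D(\theta(x,z)).
\end{equation}
Thus the move can only increase the interaction with those $z$ for which $\theta(x,z)>\pi/4$. The next lemma bounds this increase by the positive part of the error.

\begin{lemma}\label{l:three}
Let $\psi$ satisfy {\rm(A2)}, and let $0<\delta\le0.58$. If $\theta(x,z)>\pi/4$, then
\[
a(\delta)\,\Delta(z)\le c\,\big(\psi^+(\theta(x,z))+\psi^+(\theta(y,z))\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\Delta(z)>0$. Put $\tau=\frac\pi2-\theta(x,z)<\frac\pi4$ and $\tau'=\frac\pi2-\theta(y,z)$, and let $\Sigma$ be the sum of the two values of $\psi^+$ in the statement. By \eqref{e:near} and Lemma \ref{l:f}(ii),
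\begin{equation}\label{e:Dtau}
\Delta(z)\le D(\tau)\le\min\{1,\pi-4\tau\}.
\end{equation}
We distinguish three cases, recalling that $c\ge1$ and $a(\delta)\le m/4$.

\emph{Case 1: $\tau\ge\frac14$.} By (A2) and \eqref{e:Dtau},
\[
\Sigma\ge m\min\{\tfrac14,0.83-\tau\}\ge\tfrac m4\min\{1,\pi-4\tau\}\ge a(\delta)\Delta(z).
\]

\emph{Case 2: $\tau<\frac14$ and $\tau'\ge0.58$.} The triangle inequality gives $\tau'\le\tau+\delta<0.83$. Hence (A2) applies to both terms, and
\[
\Sigma\ge m\tau+m(0.83-\tau')\ge m(0.83-\delta)\ge\tfrac m4\ge a(\delta)\Delta(z).
\]

\emph{Case 3: $\tau<\frac14$ and $\tau'<0.58$.} Let $p=|\langle v,z\rangle|\le1$. From \eqref{e:v},
\[
p\sin\delta\le|\langle x,z\rangle|+|\langle y,z\rangle|=\sin\tau+\sin\tau'\le\tau+\tau'.
\]
Therefore, by (A2),
\[
\Sigma\ge m\tau+m\min\{\tau',\tfrac14\}\ge m\min\{p\sin\delta,\tfrac14\}\ge p\,a(\delta).
\]
It remains to note that $\Delta(z)\le f(\theta(v,z))\le c\,p$ by Lemma \ref{l:f}(i).
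\end{proof}

\subsection{The averaged bound}

\begin{proof}[Proof of Theorem \ref{t:avg}]
For each index $i$ define
\[
\Psi_i=\sum_{l\ne i}\psi^+(\theta_{il}),\qquad
n_i=\sum_{l\ne i,\ \theta_{il}\le\pi/4}D(\theta_{il}).
\]
All terms in both sums are nonnegative. Call an ordered pair $(i,j)$, $i\ne j$, \emph{deficient} if $\psi(\theta_{ij})<0$. We must show that the sum of $\psi^-(\theta_{ij})$ over deficient pairs is at most $\sum_i\Psi_i$.

Fix a deficient pair and let $\delta=\theta_{ij}$. Then $\delta<0.58$ by (A1). Also $\delta>0$, because (A3) gives $\psi(0)\ge0$. In particular, $n_i,n_j\ge D(\delta)>0$.

Define $v$ by \eqref{e:v} with $x=x_i$ and $y=x_j$. As $\mathcal C$ is optimal, replacing $x_i$ by $v$ cannot decrease the $f$-energy, so $\sum_{l\ne i}\Delta(x_l)\ge0$. By \eqref{e:near}, the indices $l$ with $\theta_{il}\le\pi/4$ contribute at most $-n_i$ to this sum. Consequently
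\[
n_i\le\sum_{l:\ \theta_{il}>\pi/4}\Delta(x_l).
\]
The last sum includes neither $l=i$ nor $l=j$. Lemma \ref{l:three} now gives
\[
a(\delta)\,n_i\le c\,(\Psi_i+\Psi_j).
\]
Exchanging the roles of $i$ and $j$, we obtain the same bound for $a(\delta)\,n_j$. Hence
\[
\frac{a(\delta)}c\le\frac{\Psi_i+\Psi_j}{\max\{n_i,n_j\}}\le\frac{\Psi_i}{n_i}+\frac{\Psi_j}{n_j}.
\]
Together with (A3), this yields
\[
\psi^-(\theta_{ij})\le\frac12\,D(\theta_{ij})\Big(\frac{\Psi_i}{n_i}+\frac{\Psi_j}{n_j}\Big).
\]
We sum over all deficient pairs. The set of these pairs is symmetric, so
\[
\sum_{i\ne j}\psi^-(\theta_{ij})\le\sum_{i:\ n_i>0}\frac{\Psi_i}{n_i}\sum_{j:\ (i,j)\text{ deficient}}D(\theta_{ij})\le\sum_i\Psi_i .\qedhere
\]
\end{proof}

\section{Optimality of orthonormal bases}\label{s:opt}

We apply Theorem \ref{t:avg} to three error functions, one for each part of Lemma \ref{l:aux}.

\begin{lemma}\label{l:adm}
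The following functions are $\alpha$-admissible with slope $m$:
\[
\begin{array}{lll}
\psi_1=f_{5/4}-\cos^2\theta-\frac1{100}\cos^2\theta\sin^2\theta,&\quad\alpha=5/4,&\quad m=0.53;\\[4pt]
\psi_2=f_{7/4}-\dfrac{2\cos^2\theta}{1+\cos^2\theta},&\quad\alpha=7/4,&\quad m=0.27;\\[8pt]
\psi_3=\frac{10}9f_1-\cos^2\theta,&\quad\alpha=1,&\quad m=0.4.
\end{array}
\]
\end{lemma}

The proof is a calculus computation, given in Section \ref{s:app}.

\begin{proof}[Proof of Theorem \ref{t:main}]
We first treat the endpoint exponents. Maximizers of $E_\alpha$ exist by compactness. Let $\mathcal C$ maximize $E_{5/4}$. Since $\psi_1(0)=0$, Theorem \ref{t:avg} gives
\[
\sum_{i,j}f_{5/4}(\theta_{ij})\ge\sum_{i,j}\Big(s_{ij}+\frac{s_{ij}(1-s_{ij})}{100}\Big).
\]
The right-hand side is at least $T(N,d)$. This follows from Lemma \ref{l:aux}(i) if $d$ divides $N$, and from Lemma \ref{l:aux}(ii) if $N\ge100d$. Thus (ii) holds for $\alpha=5/4$. In the same way, $\psi_2$ and Lemma \ref{l:aux}(iii) give (iii) for $\alpha=7/4$.

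For (i), let $\mathcal C$ consist of $N$ independent lines with law $\mu$, where $d$ divides $N$. Taking expectations in (ii), we find that
\[
N(N-1)\,I_{5/4}(\mu)\le\Big(\frac\pi2\Big)^{5/4}N^2\Big(1-\frac1d\Big).
\]
Letting $N\to\infty$ gives $I_{5/4}(\mu)\le I_{5/4}(\mu_{\rm ONB})$.

Now let $\alpha>\alpha_0$, where $\alpha_0$ is the relevant endpoint. Then $f_\alpha\ge f_{\alpha_0}$, with equality exactly at $0$ and $\pi/2$. So the basis remains optimal, and any two distinct lines in the support of a maximizer are orthogonal. There are at most $d$ such lines, and the $f_\alpha$-energy is the sum of the squares of their weights or multiplicities. This sum is minimal only for $\mu_{\rm ONB}$ or for a repeated orthonormal basis, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Let $\mathcal C$ maximize $E_1$. Apply Theorem \ref{t:avg} to $\psi_3$, and observe that $\psi_3(0)>0$. By Lemma \ref{l:aux}(i),
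\[
\frac{10}9\sum_{i,j}f_1(\theta_{ij})\ge\sum_{i,j}s_{ij}\ge\frac{N^2}d .
\]
This is the stated bound for $E_1$. The bound for $I_1$ follows by sampling, as above.
\end{proof}

\section{Further remarks}\label{s:rem}

The proof of Theorem \ref{t:avg} does not use global optimality. Its conclusion holds for every configuration that cannot be improved by moving a single line.

The exponents $5/4$ and $7/4$ were chosen so that Lemma \ref{l:adm} can be checked with a few evaluations, and we do not claim that they are the best the method can give. Adjusting constants will not reach $\alpha=1$, however. Conditions (A2) and (A3) imply $2\psi^-(\delta)\le\psi(\frac\pi2-\delta)$ for small $\delta$, whereas the error $\psi=f_1-\cos^2\theta$ satisfies $\psi^-(\delta)=\psi(\frac\pi2-\delta)$. A proof of Conjecture \ref{conj} has to recover this factor of two with no loss, because any mixture of rotations of the basis within one coordinate plane has the same energy $I_1$ as $\mu_{\rm ONB}$ \cite{LM2}.

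\section{Appendix}\label{s:app}

Here we prove Lemma \ref{l:adm}. In each case we write $\chi(\tau)=\psi(\frac\pi2-\tau)$, so that $\chi(0)=0$. All numerical inequalities below are evaluations of elementary functions at the indicated points.

Three reductions are common to all cases.
\begin{itemize}
\item Condition (A2) implies (A1) for $\theta\ge0.75$. So it suffices to check (A1) on $[0.58,0.75]$.
\item Since $0.25<\arcsin\frac14<0.253$, it suffices to check (A3) with $\sin\delta$ in place of the minimum on $[0,0.253]$, and with $\frac14$ in place of the minimum on $[0.25,0.58]$.
\item On $[0,0.253]$ we have $\sin\delta\ge0.989\,\delta$ and $D_\alpha(\delta)\ge1-4\delta/\pi>0.677$.
\end{itemize}

\subsection{The exponent $5/4$}
Here $c_\alpha=1$, $m/4=0.1325$, and
\[
\psi_1(\theta)=\sin^2\theta-\tfrac1{400}\sin^22\theta-A\theta^{5/4},\qquad A=(2/\pi)^{5/4}<0.5687 .
\]

(A1). We have $\psi_1(0.58)>0.01$. On $[0.58,0.75]$, $\psi_1'\ge\sin1.16-0.005-\frac5{2\pi}>0$.

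(A2). The function
\[
\chi(\tau)=1-(1-2\tau/\pi)^{5/4}-\sin^2\tau-\tfrac1{400}\sin^22\tau
\]
is concave on $[0,0.58]$, because $2\cos2\tau+0.02\cos4\tau>0$ there. Its values $\chi(0.25)>0.1330$ and $\chi(0.58)>0.1354$ exceed $m/4$, which proves (A2) on this interval. On $[0.58,0.83]$,
\[
\chi'\ge\tfrac5{2\pi}(0.47)^{1/4}-1.005>-0.35>-m ,
\]
which proves it on the remaining interval.

(A3). On $[0,0.253]$ we have
\[
\psi_1(\delta)\ge0.968\,\delta^2-0.5687\,\delta^{5/4},\qquad m\sin\delta\;D_{5/4}(\delta)\ge\delta\,(0.524-0.668\,\delta).
\]
It therefore suffices to show that $0.524+1.268\,\delta\ge1.1374\,\delta^{1/4}$. By the inequality of arithmetic and geometric means, the left-hand side is at least
\[
4\,(0.524/3)^{3/4}(1.268\,\delta)^{1/4}\ge1.146\,\delta^{1/4}.
\]
On $[0.25,0.58]$, put $\Phi=2\psi_1+0.1325\,D_{5/4}$. There $(A\delta^{5/4})''<0.51$, so
\[
\psi_1''>2\cos1.16-0.02-0.51>0.26,\qquad D_{5/4}''>-0.51 .
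\]
Hence $\Phi$ is convex. We have $\Phi(0.34)>0.0032$ and $|\Phi'(0.34)|<0.009$. The tangent line at $0.34$ gives $\Phi>0.0032-0.24\cdot0.009>0$.

\subsection{The exponent $7/4$}
Here $c_\alpha<1.115$, $m/4=0.0675$, and
\[
\psi_2(\theta)=G(\theta)-B\theta^{7/4},\qquad G(\theta)=\frac4{3+\cos2\theta}-1,\qquad B=(2/\pi)^{7/4}=0.45372\ldots
\]
With $w=\cos2\theta$,
\[
G''=\frac{16\,(2+3w-w^2)}{(3+w)^3}=1+\frac{(1-w)(5+26w+w^2)}{(3+w)^3}.
\]
Thus $G'\ge\theta$ and $G\ge\theta^2/2$ on $[0,\pi/4]$. Moreover, $G$ is convex on $[0,\theta_*]$ and concave on $[\theta_*,\pi/2]$, where $\cos2\theta_*=(3-\sqrt{17})/2$. Put $\tau_*=\frac\pi2-\theta_*=0.4872\ldots$

(A1). On $[0.4,\pi/4]$ we have $\psi_2'\ge\theta-\frac74B\theta^{3/4}>0$. Also $\psi_2(0.58)>0.0017$.

(A2). For $\tau\ge\tau_*$, the tangent line to $G$ at $\pi/4$ gives
\[
\chi(\tau)\ge\tfrac13+\tfrac89\big(\tfrac\pi4-\tau\big)-(1-2\tau/\pi)^{7/4}.
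\]
The right-hand side is concave. At $\tau=\tau_*$, $0.58$ and $0.83$ it exceeds $0.076$, $0.069$ and $0.025$, respectively. This proves (A2) on $[\tau_*,0.83]$. On $[0,\tau_*]$ the function $\chi$ itself is concave, with $\chi(0.25)>0.14$ and $\chi(\tau_*)>0.076$, so (A2) holds there as well.

(A3). On $[0,0.58]$ we have $-\psi_2(\delta)\le B\delta^{7/4}-\delta^2/2$. Maximizing this expression, and its quotient by $\delta$, gives
\[
-\psi_2(\delta)\le\min\{0.036\,\delta,\ 0.0113\}.
\]
Since $\psi_2$ increases on $[0.48,0.58]$, we also have $-\psi_2\le-\psi_2(0.48)<0.0063$ there. Using $D_{7/4}\ge1-4\delta/\pi$, condition (A3) follows from the three inequalities
\[
\begin{array}{ll}
2.23\cdot0.036<0.27\cdot0.989\cdot0.677&\text{ on }[0,0.253],\\
2.23\cdot0.0113<0.0675\cdot0.388&\text{ on }[0.25,0.48],\\
2.23\cdot0.0063<0.0675\cdot0.261&\text{ on }[0.48,0.58].
\end{array}
\]

\subsection{The exponent $1$}
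Here $c_\alpha=1$, $m/4=0.1$, $D_1=1-4\theta/\pi$, and $\psi_3'=\sin2\theta-\frac{20}{9\pi}$ with $\frac{20}{9\pi}=0.7073\ldots$

(A1). We have $\psi_3(0.58)>0.001$, and $\psi_3'>0$ on $[0.58,0.75]$.

(A2). The function $\chi(\tau)=\frac{20}{9\pi}\tau-\sin^2\tau$ is concave on $[0,0.58]$, with $\chi(0.25)>0.115$ and $\chi(0.58)>0.109$. On $[0.58,0.83]$ we have $\chi'>-0.3>-m$.

(A3). On $[0,0.253]$ the function $\psi_3$ decreases, with $\psi_3(0.2)>0$ and $\psi_3(0.253)>-0.006$. So there is nothing to prove on $[0,0.2]$, while on $[0.2,0.253]$ we have $m\sin\delta\,D_1(\delta)>0.05>2\cdot0.006$. On $[0.25,0.58]$ the function $\Phi=2\psi_3+0.1\,D_1$ is convex, with $\Phi(0.44)>0.006$ and $|\Phi'(0.44)|<0.001$. Hence it is positive. This completes the proof of Lemma \ref{l:adm}. \qed

\end{document}
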